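\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\hfrak}{{\mathfrak h}}
\newcommand{\kfrak}{{\mathfrak k}}
\newcommand{\lfrak}{{\mathfrak l}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\sof}{\mathfrak{so}}
\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\glf}{\mathfrak{gl}}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\gr}{\mathrm{gr}}
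\newcommand{\rk}{\rho_{\kfrak}}
\newcommand{\ttil}{\tilde{\theta}}

\title{The Reflection Equation at Roots of Unity\\ and Langlands Duality for Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every Satake diagram we determine the image of G.~Letzter's coideal subalgebra under the quantum Frobenius homomorphism, at the even roots of unity for which this homomorphism takes values in the Langlands dual group. The universal solution of the reflection equation specializes to an automorphism $\theta^\vee$ of the dual Lie algebra, and the image is its connected fixed group. Unlike at odd order, $\theta^\vee$ is rarely semisimple. Its conjugacy class is spherical, and its semisimple part is given by a uniform formula. For instance, the split form of $E_8$ corresponds to the nilpotent orbit $4A_1$.

The quantum symmetric space is a finite module over the ring of functions on the universal cover of this class. For split pairs the cover is a model space in the sense of Gelfand and Zelevinsky. The quantum group is not faithfully flat over the quantum symmetric space whenever $\theta^\vee$ is not semisimple.
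\end{abstract}

\section{Introduction}
The reflection equation goes back to I.~V.~Cherednik \cite{Ch}. Its constant solutions are closely tied to the quantization of symmetric spaces. Here we study what becomes of them when $q$ is a root of unity.

Let $G$ be a simply connected simple complex group and $H$ the fixed group of an involution $\theta$. G.~Letzter quantized the enveloping algebra of $\kfrak=\mathrm{Lie}\,H$ as a coideal subalgebra $\cB$ of $U_q(\gfrak)$ \cite{Le}. S.~Kolb showed that central elements of $\cB$ produce solutions of the reflection equation, with the aim of understanding the ring of $\cB$-invariants in the quantized coordinate ring \cite{Ko08}. All Satake diagrams were later shown to carry a universal solution $\cK$ \cite{BK}, whose quantum traces give back central elements \cite{KS}, \cite{Ko20}.

The behavior of $\cB$ at roots of unity is among the open directions listed in \cite{Wa}. For odd order the picture is now clear. H.~Bao and T.~Sale showed that Lusztig's Frobenius homomorphism maps $\cB$ to the enveloping algebra of $\kfrak$ \cite{BSa}, see also \cite{BS}. J.~Song and W.~Zhang proved that the quantum symmetric space is then a finite projective module over $\C[G/H]$ \cite{SZ}.

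At sufficiently divisible even order, the Frobenius homomorphism takes values in the enveloping algebra of the Langlands dual group $G^\vee$ \cite[Chapter 35]{Lus}. This is the case relevant to logarithmic conformal field theory \cite{Ne}. The odd order results cannot carry over, since a Satake diagram for $G$ need not be a Satake diagram for $G^\vee$. Two questions arise.
\begin{quote}
1) Which subgroup $H^\vee\subseteq G^\vee$ is the Frobenius image of $\cB$?

2) How is the ring of $\cB$-invariants related to $H^\vee\backslash G^\vee$?
\end{quote}
We answer both for all symmetric pairs. The key observation is that the $R$-matrix becomes trivial on representations of the adjoint group of $G^\vee$. The coproduct formula for $\cK$ therefore turns $\cK$ into an automorphism $\theta^\vee$ of $\gfrak^\vee$. Theorem \ref{image} states that $H^\vee$ is the connected fixed group of $\theta^\vee$, that it is spherical of the same dimension as $H$, and which representations occur in $\C[H^\vee\backslash G^\vee]$. Theorem \ref{jordan} states that the semisimple part of $\theta^\vee$ is conjugate to
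\begin{align*}
  \sigma\exp(2\pi i\rk),
\end{align*}
where $\rk$ is half the sum of the positive roots of $\kfrak$ and $\sigma$ is the diagram automorphism in the outer class of $\theta$. The resulting correspondence is displayed in Table \ref{table}. In most cases $H^\vee$ is not reductive, even for split simply laced pairs. Question 2) is answered by Theorem \ref{finite}.

We work with the standard parameters for $\cB$ and with roots of unity of order divisible by $4r$, where $r\in\{1,2,3\}$ is the lacing number of $\gfrak$. Other parameters and the remaining even orders are not treated.

Section \ref{QG} fixes notation for quantum groups at roots of unity. Section \ref{QSP} states the results on quantum symmetric pairs which we use, chiefly from \cite{BK}, \cite{BW2}, and \cite{DNTY}. In Section \ref{traces} we compute the quantum trace of $\cK$ in every representation. The subgroup $H^\vee$ is determined in Section \ref{dual}, and Section \ref{invariants} deals with the ring of invariants.

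\section{Quantum groups}\label{QG}
\subsection{Notations}
Let $T\subseteq G$ be a maximal torus with Lie algebra $\hfrak$, roots $\Phi$, simple roots $\alpha_i$ and coroots $h_i$ for $i\in I$, root lattice $Q$, and weight lattice $P$. The symbols $P^+$, $W$, $w_0$, $\rho$ have their usual meaning. The invariant form on $\hfrak^*$ is normalized so that short roots have squared length $2$. Put $d_i=(\alpha_i,\alpha_i)/2$ and $r=\max d_i$.

Let $G^\vee$ be the simply connected group with roots $\alpha^\vee=2\alpha/(\alpha,\alpha)$. Its root lattice $Q^\vee$ and weight lattice $P^\vee$ lie in $\hfrak^*$. We write $B^\vee=T^\vee N^\vee$ for its Borel subgroup and $V^\vee(\lambda)$ for its simple modules.

Let $\cA=\C[q^{\pm1/d}]$ for a sufficiently divisible $d$. Let $U=U_q(\gfrak)$ be defined over the fraction field of $\cA$ as in \cite{Lus}, with $K_i=K_{\alpha_i}$ and
\begin{align*}
 \Delta E_i=E_i\ot1+K_i\ot E_i,\qquad \Delta F_i=F_i\ot K_i^{-1}+1\ot F_i .
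\end{align*}
Here $K_\mu$ acts on weight $\nu$ by $q^{(\mu,\nu)}$. All modules are finite dimensional weight modules unless they are algebras of functions. The simple module $V(\lambda)$ has highest weight vector $v_\lambda$. The braiding is denoted by $c$. The ribbon element $v$ is normalized to act on $V(\lambda)$ by $q^{(\lambda,\lambda+2\rho)}$. The square of the antipode is conjugation by $K_{-2\rho}$.

Let $\dot U_\cA$ be Lusztig's modified integral form. We call an operator \emph{integral} if it lies in the completion of $\dot U_\cA$ with respect to the canonical basis, and similarly for tensor products. Weight projections, the braid operators $T_w$, the $R$-matrix, and $v^{\pm1}$ are integral. Integral operators act on all specializations, and identities between them can be checked on $U$-modules.

\subsection{The Frobenius homomorphism}
Throughout, $\ell$ is a positive multiple of $2r$ and $\zeta$ is a primitive root of unity of order $2\ell$. Thus $\zeta^\ell=-1$, and all $\ell_i=\ell/d_i$ are even. In particular
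\begin{align}\label{even}
  \ell P^\vee\subseteq 2P,\qquad \ell Q^\vee\subseteq 2Q .
\end{align}
Choose $\zeta^{1/d}$ and let $U_\zeta$ be the specialization of $\dot U_\cA$. Let $V_\zeta(\lambda)$ be its Weyl modules, $\nabla(\lambda)$ its dual Weyl modules, and $R_\zeta[G]$ the algebra of matrix coefficients of $U_\zeta$-modules.

By \cite[35.1.9, 35.1.10]{Lus} the Frobenius homomorphism $\Fr$ makes every $G^\vee$-module a $U_\zeta$-module, compatibly with tensor products. Weights are multiplied by $\ell$. The elements $E_i^{(n\ell_i)}$ and $F_i^{(n\ell_i)}$ act as $e_i^n/n!$ and $f_i^n/n!$, and the other divided powers act as zero. In this way $V^\vee(\lambda)$ becomes the simple quotient of $V_\zeta(\ell\lambda)$, and $\C[G^\vee]$ becomes a subalgebra of $R_\zeta[G]$.

\begin{lemma}\label{trivial}
On modules of the adjoint group $G^\vee_{\rm ad}$ the braiding is the flip, and $K_{2\rho}$ and $v$ act as the identity.
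\end{lemma}
{\bf Proof:} The numbers $(\ell\alpha_i^\vee,\ell\alpha_j^\vee)$ and $(2\rho,\ell\alpha_i^\vee)$ are multiples of $2\ell$. This takes care of $K_{2\rho}$, of $v$, and of the Cartan factor of the $R$-matrix. The other factor is an ordered product over $\beta\in\Phi^+$ of series whose $n$-th term is an integral multiple of $[n]_\beta!\,F_\beta^{(n)}\ot E_\beta^{(n)}$. Put $\ell_\beta=2\ell/(\beta,\beta)$. If $n\ge \ell_\beta$ then $[n]_\beta!$ vanishes at $\zeta$. If $0<n<\ell_\beta$ then $n\beta\notin\ell Q^\vee$, so $E_\beta^{(n)}$ acts as zero. $\blacksquare$

\begin{lemma}\label{radical}
For dominant $\lambda\in P^\vee$ the kernel of $V_\zeta(\ell\lambda)\to V^\vee(\lambda)$ is generated by the vectors $F_iv_{\ell\lambda}$. Each of them is killed by all $E_j^{(n)}$, $n>0$.
\end{lemma}
{\bf Proof:} The second claim holds because $\ell_i$ divides $\ell\lambda(h_i)$. By \cite[35.1.8, 35.4.2]{Lus} the assignment $f_i\mapsto F_i^{(\ell_i)}$ defines a homomorphism from $U(\mathfrak n^\vee_-)$ to the negative part of $U_\zeta$. The negative part is the product of its image with the subalgebra generated by the $F_i$. Hence the quotient of $V_\zeta(\ell\lambda)$ by the submodule generated by the $F_iv_{\ell\lambda}$ is a cyclic $U(\mathfrak n^\vee_-)$-module. Its generator is killed by $f_i^{(\lambda,\alpha_i)+1}$ for all $i$, so its dimension is at most $\dim V^\vee(\lambda)$. As it maps onto $V^\vee(\lambda)$, the two modules coincide. $\blacksquare$

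\section{Quantum symmetric pairs}\label{QSP}
\subsection{The coideal subalgebra and its integral form}
Let $(X,\tau)$ be the Satake diagram of $\theta$, with black nodes $X\subsetneq I$ and diagram involution $\tau$. Let $w_X$, $\rho_X$, $\rho_X^\vee$, $\Phi_X$ refer to the subdiagram $X$. Put
\begin{align*}
 \Theta=-w_X\tau,\qquad \sigma=-w_0\tau,\qquad \Lambda=(1-\Theta)P .
\end{align*}
The diagram automorphism $\sigma$ acts on $G$, $G^\vee$, and $U$. It is trivial precisely if $\theta$ is inner. By the Iwasawa decomposition
\begin{align}\label{dimk}
 \dim\kfrak=|\Phi^+|+|\Phi_X^+|+\dim\hfrak^\Theta .
\end{align}
The algebra $\cB\subseteq U$ is generated by $E_j,F_j$ for $j\in X$, by the $\Theta$-fixed Cartan generators, and by
\begin{align*}
 B_i=F_i+\varsigma_iT_{w_X}(E_{\tau i})K_i^{-1},\qquad
 \varsigma_i=\pm q^{(\alpha_i,\Theta\alpha_i-2\rho_X)/2},\qquad i\notin X .
\end{align*}
The sign is $+$ unless $\alpha_i(2\rho_X^\vee)$ is odd, in which case $i$ and $\tau i$ receive opposite signs. Then $\Delta\cB\subseteq\cB\ot U$ and $\sigma(\cB)=\cB$. These parameters satisfy the conditions of \cite{BK} and \cite{BW2}. If half-integer exponents occur, one applies \cite{BW2} to the doubled Cartan datum.

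The algebra $\cB$ is graded by $P/\Lambda$. Its modified form $\dot\cB$ contains idempotents $1_{\bar\nu}$, $\bar\nu\in P/\Lambda$, which project onto the sum of the weight spaces in $\nu+\Lambda$. Following \cite{BW1}, let $\dot\cB_\cA$ consist of the elements which preserve $\dot U_\cA$, and let $\cB_\zeta$ be its specialization. It acts on all $U_\zeta$-modules, and we write $\epsilon$ for its action on the trivial one. The definition shows that contracting the second leg of $\Delta b$, $b\in\dot\cB_\cA$, with an integral matrix coefficient gives an element of $\dot\cB_\cA$.

H.~Bao and W.~Wang constructed elements of $\dot\cB_\cA$ with leading term $F_i^{(n)}$ \cite[Section 5]{BW2}. By induction on the height, $\dot\cB_\cA v_\lambda$ is the whole integral form of $V(\lambda)$. Consequently
\begin{align}\label{cyclic}
 N=\cB_\zeta\,x\quad\mbox{for every $U_\zeta$-module $N$ generated by a highest weight vector $x$.}
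\end{align}

\subsection{The universal $K$-matrix}
The universal $K$-matrix of \cite{BK} has the form
\begin{align}\label{Kform}
 \cK=\Upsilon\,\xi\,T_{w_X}^{-1}T_{w_0}^{-1}.
\end{align}
Here $\xi$ acts on each weight space by a unit of $\cA$, and $\Upsilon$ is the sum of $1$ and of elements of positive weight in the positive part of $U$. The factor $\Upsilon$ is integral by \cite[Section 6]{BW2}, and hence so is $\cK$.

A \emph{$\sigma$-module} is a module $V$ with a linear involution $\sigma$ which implements the automorphism $\sigma$. If $\theta$ is inner we take the identity. If $\sigma\lambda=\lambda$ then $V(\lambda)$ is a $\sigma$-module with $\sigma v_\lambda=v_\lambda$. On $\sigma$-modules put $\kappa=\sigma\cK$. By \cite{BK} the operator $\kappa$ commutes with $\cB$ and satisfies
\begin{align}\label{coprod}
 \kappa_{V\ot V'}=c_{V',V}(\kappa_{V'}\ot1)\,c_{V,V'}(\kappa_V\ot1).
\end{align}
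Together with the naturality of $\kappa$, this implies the reflection equation.

By \cite{Ko20} the operator $\beta_{Y,V}=c_{V,Y}(\kappa_V\ot1)c_{Y,V}$ is natural with respect to $\cB$-linear maps in the variable $Y$. It therefore defines $\beta_{M,V}\in\End_\cB(M\ot V)$ for every $\cB$-summand $M$ of a $U$-module, and
\begin{align}\label{beta}
\begin{split}
 \beta_{M,V\ot V'}&=\beta_{M\ot V,V'}(\beta_{M,V}\ot1),\\
 \beta_{M\ot V,V'}&=(1\ot c_{V',V})(\beta_{M,V'}\ot1)(1\ot c_{V,V'}).
\end{split}
\end{align}

\subsection{The spectrum of $\beta$}
At $q=1$ the operator $\kappa$ becomes an element $\ttil\in G\sigma$ with $\Ad\,\ttil=\theta$. It is conjugate to $t\sigma$ for some $t\in T^\sigma$, and under this conjugation $T^\sigma$ corresponds to a maximal torus $T_H$ of $H$ \cite{St}. We use this to regard the weights of $H$, and also $\rk$, as $\sigma$-fixed elements of $\hfrak^*$. Note that $\alpha_i(t)=\pm1$, since $\theta^2=1$. Let $L_\mu$ be the simple $H$-module of highest weight $\mu$.

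\begin{proposition}[\cite{DNTY}]\label{spectrum}
Extend scalars to $\C((h))$, with $q=e^h$. Then every $U$-module is a direct sum of absolutely simple $\cB$-modules $M_\mu$ which deform the $L_\mu$. The multiplicities in $M_\mu\ot V$ are the classical ones. There is a sign $\varepsilon$ such that the operator induced by $\beta_{M_\mu,V}$ on $\Hom_\cB(M_\nu,M_\mu\ot V)$ is conjugate to the operator
\begin{align*}
 q^{\varepsilon(|\nu+\rk|^2-|\mu+\rk|^2)}\,(1\ot\ttil)\qquad\mbox{on }\Hom_H(L_\nu,L_\mu\ot V).
\end{align*}
\end{proposition}
This is the comparison with the cyclotomic Knizhnik--Zamolodchikov equations in \cite[Section 5]{DNTY}, where $\beta$ corresponds to $\ttil$ times the exponential of a difference of Casimir elements of $\kfrak$. The sign $\varepsilon$ depends on conventions and will not matter. Our $\cB$ is conjugate under $T(\C[[h]])$ to the coideal with parameter $\mathbf t=0$ of that paper.

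If $\kfrak$ has a center, the comparison theorem involves two further parameters $s,\mu$, which multiply a generator of the center and are uniquely determined by $\cB$. They vanish in our case, because $\cB$ is stable under a Hopf algebra automorphism whose classical limit acts on the center by $-1$. In tube type one takes the sign change at the distinguished node. Otherwise one takes $\tau$ followed by a suitable sign change.

\begin{lemma}\label{functional}
i) Every $\cB$-linear map between $U$-modules commutes with the idempotents $1_{\bar\nu}$. In particular $\kappa$ commutes with $\cB_\zeta$ after specialization.

ii) If $\lambda\in\Lambda\cap P^+$, there is a functional $f$ on $V_\zeta(\lambda)$ such that $f(v_\lambda)=1$ and $f\circ b=\epsilon(b)f$ for all $b\in\cB_\zeta$.
\end{lemma}
{\bf Proof:} By Proposition \ref{spectrum} and the Cartan--Helgason theorem, $V(\lambda)$ has a nonzero $\cB$-invariant functional $f$ exactly if $\lambda\in\Lambda$. It is unique up to a scalar and hence homogeneous for the $P/\Lambda$-grading. As $V(\lambda)=\cB v_\lambda$, one has $f(v_\lambda)\ne0$, so $f$ has degree zero. This gives i), because $\cB$-linear maps correspond to invariant functionals on tensor products. If $f(v_\lambda)=1$ then $f(bv_\lambda)=\epsilon(b)\in\cA$ for $b\in\dot\cB_\cA$. So $f$ is integral, and ii) follows by specialization. $\blacksquare$

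\section{Traces of the universal $K$-matrix}\label{traces}
Up to the last paragraph of this section we work over $\C((h))$.

\subsection{Quantum dimensions}
\begin{lemma}\label{cyclicity}
Let $f:Y\to Y'$ and $g:Y'\to Y$ be $\cB$-linear maps between $U$-modules. Then $\Tr_{Y'}(K_{-2\rho}fg)=\Tr_Y(K_{-2\rho}gf)$.
\end{lemma}
{\bf Proof:} We first show that $b(K_{-2\rho}a)=b(a)$ for any $U$-module $V$ and any $\cB$-invariant vectors $a\in V$, $b\in V^*$. We may assume $V=V(\lambda)$ with $\lambda\in\Lambda$. Both spaces of invariants are lines, and they pair nontrivially at $q=1$. Hence $b(K_{-2\rho}a)=\delta_\lambda b(a)$ with $\delta_\lambda\equiv1$ modulo $h$.

The isomorphism $V\to V^{**}$ is given by $K_{-2\rho}$, so exchanging $V$ and $V^*$ gives $\delta_{-w_0\lambda}=\delta_\lambda^{-1}$. On the other hand $\delta_{\sigma\lambda}=\delta_\lambda$, because $\sigma$ preserves $\cB$ and $K_{2\rho}$. A dominant $\lambda\in\Lambda$ is fixed by $w_X$ and $\tau$, so $\sigma\lambda=-w_0\lambda$. Therefore $\delta_\lambda=1$.

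Now take $V=Y'\ot Y^*$ and $a=(f\ot1)\coev_Y$. Define $b(y'\ot\eta)=\eta(K_{-2\rho}gy')$. Under $V^*\cong Y\ot Y'^*$ this is $(g\ot1)\coev_{Y'}$, so it is invariant. The two traces are $b(K_{-2\rho}a)$ and $b(a)$. $\blacksquare$

\medskip
By the lemma, $d_\mu=\Tr(K_{-2\rho}\,e)$ does not depend on the choice of a $\cB$-linear idempotent $e$ with image $M_\mu$. One has $d_0=1$. For $f\in\End_\cB(M_\mu\ot V)$ the partial trace $\tr_V(f)=(1\ot\Tr_V)((1\ot K_{-2\rho})f)$ is $\cB$-linear, hence a scalar. Computing the full trace in two ways gives
\begin{align}\label{partial}
 d_\mu\,\tr_V(f)=\sum_\nu d_\nu\,\Tr\big(f\,\big|\,\Hom_\cB(M_\nu,M_\mu\ot V)\big).
\end{align}

Let $P_H$ and $W_H$ be the weight lattice and the Weyl group of $H$. Let $\phi$ be the $W_H$-antisymmetric function on $P_H+\rk$ with $\phi(\mu+\rk)=d_\mu$ for dominant $\mu$. We will use the Brauer--Klimyk rule in the following form. If $\chi=\sum m_\eta e^\eta$ is $W_H$-invariant and $F$ is antisymmetric, then
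\begin{align}\label{BKrule}
 \sum_\nu\,[\chi\cdot\mathrm{ch}L_\mu:\mathrm{ch}L_\nu]\,F(\nu+\rk)=\sum_\eta m_\eta F(\mu+\rk+\eta).
\end{align}

\begin{lemma}\label{exp}
Let $\Omega$ be the set of $\sigma$-fixed elements of $W\rho$. Then $\phi$ is a linear combination of the functions $x\mapsto q^{2(\gamma,x)}$, $\gamma\in\Omega$.
\end{lemma}
{\bf Proof:} The coordinate ring of $T_H$ acts on functions on $P_H+\rk$ by translations. By (\ref{partial}) for $f=1$ and (\ref{BKrule}), the function $\phi$ is killed by $\mathrm{ch}V|_{T_H}-\mathrm{ch}V(q^{2\rho})$ for all $V$. The point $q^{2\rho}\in T$ has trivial stabilizer in $W$. So these equations define the reduced subscheme $T_H\cap Wq^{2\rho}=\{q^{2\gamma}\,|\,\gamma\in\Omega\}$, and the claim follows. $\blacksquare$

\subsection{The trace formula}
Write $q^{2\rk}$ for the operator which acts on weight $\nu$ by $q^{2(\rk,\nu)}$. The element $t$ acts on weight $\nu$ by $\nu(t)$.

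\begin{theorem}\label{trace}
For every $\sigma$-module $V$ over $U$ or over $U_\zeta$ one has
\begin{align*}
 \Tr_V\big(v^{-\varepsilon}K_{-2\rho}\,\kappa\big)=\Tr_V\big(\sigma\,t\,q^{2\rk}\big).
\end{align*}
\end{theorem}
{\bf Proof:} First let $V=V(\lambda)$ with $\sigma\lambda=\lambda$. Define scalars
\begin{align*}
 z_\mu=\tr_V(\beta_{M_\mu,V}),\qquad z'_\mu=\tr_{V^*}(\beta^{-1}_{M_\mu,V^*}).
\end{align*}
They are the values of two central elements on $M_\mu$. We compare them by reversing the closed strand. The operator $\beta_{M,V\ot V^*}$ fixes $1\ot\coev_V$, so (\ref{beta}) gives
\begin{align*}
 (\beta_{M,V}\ot1)(1\ot\coev_V)=(1\ot c_{V,V^*}^{-1})(\beta_{M,V^*}^{-1}\ot1)(1\ot c_{V^*,V}^{-1}\coev_V).
\end{align*}
Compose with the evaluation $V\ot V^*\to1$. As $V$ is simple, morphisms between $1$ and $V^*\ot V$ are unique up to scalars. Hence $z_\mu=Cz'_\mu$ with $C$ independent of $\mu$.

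Put $p=q^\varepsilon$. Since $\Omega=-\Omega$, Lemma \ref{exp} allows us to write $\phi(x)=\sum_{\gamma\in\Omega}a_\gamma p^{2(\gamma,x)}$. For $\nu\in P_H$ let $m_\nu$ be the trace of $\ttil$ on the corresponding weight space of the classical module $V$. Define
\begin{align*}
 b_\eta=\sum_{\gamma+\nu=\eta}a_\gamma m_\nu .
\end{align*}
For $x=\mu+\rk$, Proposition \ref{spectrum} together with (\ref{partial}) and (\ref{BKrule}) gives
\begin{align}
 z_\mu\phi(x)&=\sum_\nu m_\nu\,p^{|x+\nu|^2-|x|^2}\phi(x+\nu)
   =\sum_\eta b_\eta\,p^{|\eta|^2-|\rho|^2}p^{2(x,\eta)},\label{z}\\
 z'_\mu\phi(x)&=\sum_\nu m_\nu\,p^{|x|^2-|x-\nu|^2}\phi(x-\nu)
   =\sum_\eta b_\eta\,p^{|\rho|^2-|\eta|^2}p^{2(x,\eta)}.\nonumber
\end{align}
The right hand sides are antisymmetric in $x$, so they are proportional with factor $C$ on all of $P_H+\rk$. By linear independence of characters, $b_\eta\ne0$ implies $p^{2(|\eta|^2-|\rho|^2)}=C$. Thus all $\eta$ with $b_\eta\ne0$ have the same length. This plays the role of the Casimir argument in the algebraic proof of Weyl's character formula.

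To find the length, choose $w\rho\in\Omega$ with $a_{w\rho}\ne0$. Then $w$ commutes with $\sigma$. Pairing with $w\rho$ shows that the $T_H$-weight space of weight $w\lambda$ is a line, and that $w(\lambda+\rho)$ has only one decomposition $\gamma+\nu$. Hence $b_{w(\lambda+\rho)}=a_{w\rho}m_{w\lambda}\ne0$, and the common length is $|\lambda+\rho|$. Now (\ref{z}) reads
\begin{align*}
 z_\mu\phi(x)=p^{(\lambda,\lambda+2\rho)}\,\phi(x)\sum_\nu m_\nu p^{2(x,\nu)}.
\end{align*}
For $\mu=0$ one has $\phi(x)=1$ and $z_0=\Tr_V(K_{-2\rho}\kappa)$. The sum does not change if $p$ is replaced by $q$, because $-\rk\in W_H\rk$. The traces of the involution $\sigma$ on the weight spaces of $V(\lambda)$ are the classical ones. This proves the formula for $V(\lambda)$.

Both sides lie in $\cA$, so the formula specializes to $V_\zeta(\lambda)$. Both sides are additive on exact sequences of $\sigma$-modules. For nontrivial $\sigma$ they change sign with the involution, and they vanish if it interchanges two summands. As Weyl modules are unitriangular with respect to simple modules, the formula holds for all $V$. $\blacksquare$

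\section{The dual subgroup}\label{dual}
\subsection{The Frobenius image of $\cB_\zeta$}
\begin{lemma}\label{group}
There is a unique closed subgroup $H^\vee\subseteq G^\vee$ such that, for every $G^\vee$-module $V$, the image of $\cB_\zeta$ in $\End(V)$ is the linear span of the image of $H^\vee$.
\end{lemma}
{\bf Proof:} Let $J\subseteq\C[G^\vee]$ be the space of matrix coefficients which vanish on $\cB_\zeta$. It is a coideal, because $\cB_\zeta$ is an algebra in which a sum of idempotents acts as the identity on any module. It is an ideal by the integral coideal property of $\dot\cB_\cA$, because $\C[G^\vee]$ is spanned by matrix coefficients of Weyl modules. A bi-ideal of a commutative Hopf algebra is a Hopf ideal \cite{Ni}, and it is radical by Cartier's theorem. So $J$ is the ideal of a closed subgroup $H^\vee$. The required property says precisely that $H^\vee$ and $\cB_\zeta$ have the same annihilator in $\C[G^\vee]$. $\blacksquare$

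\subsection{The automorphism $\theta^\vee$}
By Lemma \ref{trivial} and (\ref{coprod}) the operator $\cK$ acts on tensor products of $G^\vee_{\rm ad}$-modules as $\cK\ot\cK$. By Tannaka duality it is therefore given by an element $k\in G^\vee_{\rm ad}$. Define
\begin{align*}
 \theta^\vee=\sigma k\in\mathrm{Aut}(\gfrak^\vee).
\end{align*}
In other words, $\theta^\vee$ is the action of $\kappa$ on the $U_\zeta$-module $\gfrak^\vee$.

\begin{theorem}\label{image}
i) The group $H^\vee$ is the connected subgroup of $G^\vee$ whose Lie algebra is the fixed subalgebra of $\theta^\vee$. Thus $H^\vee\backslash G^\vee$ is the universal cover of the $G^\vee$-conjugacy class of $\theta^\vee$.

ii) One has $\dim H^\vee=\dim H$, and $H^\vee B^\vee$ is open in $G^\vee$.

iii) As a $G^\vee$-module,
\begin{align*}
 \C[H^\vee\backslash G^\vee]\cong\bigoplus V^\vee(\lambda),
\end{align*}
where $\lambda$ runs over the dominant weights in $P^\vee$ with $\Theta\lambda=-\lambda$.
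\end{theorem}
{\bf Proof:} Let $T^\vee_\Theta\subseteq T^\vee$ be the common kernel of the $\lambda\in P^\vee$ with $\Theta\lambda=-\lambda$. It is a torus of dimension $\dim\hfrak^\Theta$. Let $N_X^\vee\subseteq N^\vee$ be generated by the root subgroups for $j\in X$. By (\ref{even}),
\begin{align}\label{lattice}
 \ell\lambda\in\Lambda\ \Longleftrightarrow\ \Theta\lambda=-\lambda\qquad\mbox{for }\lambda\in P^\vee .
\end{align}
Hence the elements of $T^\vee_\Theta$ act on any module as linear combinations of the $1_{\bar\nu}$. Moreover, $\cB_\zeta$ contains the divided powers of $E_j$ for $j\in X$. This shows $T^\vee_\Theta N^\vee_X\subseteq H^\vee$.

By (\ref{cyclic}) the $H^\vee$-orbit of the highest weight vector spans $V^\vee(\lambda)$ for every $\lambda$. A proper closed subset of $G^\vee/B^\vee$ lies in a hyperplane section for some $\lambda$. So the $H^\vee$-orbit of the base point is dense, hence open. With (\ref{dimk}) we obtain $\dim H^\vee\ge\dim\kfrak$.

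Let $Z\subseteq G^\vee$ be the group of elements whose adjoint action commutes with $\theta^\vee$. It contains $H^\vee$ by Lemma \ref{functional} i). We bound its dimension by the Bruhat cell argument of \cite{CCC} and \cite{Lu}. Let $\dot w$ represent $w_Xw_0$. By (\ref{Kform}) the element $k\dot w^{-1}$ does not lower weights, so it lies in the image of $B^\vee$. Thus $\theta^\vee=\Ad(b)\,n$, where $b\in B^\vee$ and $n=\sigma\dot w$ normalizes $T^\vee$ and acts on weights by $\Theta$.

If $y\in Z\cap B^\vee$, then $n(y)=b^{-1}yb$ modulo the center, and so $n(y)\in B^\vee$. The positive roots with positive image under $\Theta$ are those of $X$. Hence $y\in T^\vee N^\vee_X$, and the torus component of $y$ is $\Theta$-fixed modulo the center. It follows that $\dim Z\le\dim\kfrak$. Therefore $H^\vee$ has finite index in $Z$, and ii) holds.

We turn to iii). An $H^\vee$-invariant functional on $V^\vee(\lambda)$ is determined by its value on the highest weight vector. If it is nonzero, then $\lambda$ is trivial on $T^\vee_\Theta$, that is, $\Theta\lambda=-\lambda$. Conversely, assume $\Theta\lambda=-\lambda$. By (\ref{lattice}) and Lemma \ref{functional} ii) there is a nonzero invariant functional $f$ on $V_\zeta(\ell\lambda)$. For $i\notin X$ one has
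\begin{align*}
 f(F_iv_{\ell\lambda})=f(B_iv_{\ell\lambda})=0,
\end{align*}
and for $i\in X$ the left hand side vanishes because $F_i\in\cB$. By Lemma \ref{radical} and (\ref{cyclic}) the kernel of $V_\zeta(\ell\lambda)\to V^\vee(\lambda)$ is $\sum_i\cB_\zeta F_iv_{\ell\lambda}$. So $f$ descends to an $H^\vee$-invariant functional on $V^\vee(\lambda)$. This proves iii).

It remains to see that $H^\vee$ is connected. We have shown that $H^\vee\cap B^\vee=T'N^\vee_X$ for a subgroup $T'$ with $T^\vee_\Theta\subseteq T'\subseteq T^\vee$. The weights in iii) are trivial on $T'$. They generate the lattice of all $\lambda$ with $\Theta\lambda=-\lambda$, so $T'=T^\vee_\Theta$. Thus $H^\vee\cap B^\vee$ is connected. So is $H^\vee/(H^\vee\cap B^\vee)$, being open in the flag variety. $\blacksquare$

\medskip
A model space of $G^\vee$ is a quasi-affine homogeneous space whose ring of functions contains every simple module exactly once.

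\begin{corollary}
If $\theta$ is split, then $H^\vee\backslash G^\vee$ is a model space of $G^\vee$.
\end{corollary}
{\bf Proof:} Here $\Theta=-1$, and a finite cover of a conjugacy class is quasi-affine. $\blacksquare$

\medskip
\noindent{\bf Remark:} Model spaces were introduced in \cite{GZ} and classified in \cite{Luna}. The one for $E_8$ is the subject of \cite{AHV}, and the rings of functions on spherical conjugacy classes and their covers were computed case by case in \cite{Co}. The corollary produces a model space for every simply connected simple group by one construction.

\subsection{The Jordan decomposition of $\theta^\vee$}
Let $\exp(2\pi i\rk)\in T^\vee_{\rm ad}$ be the element which acts on weight $\nu\in Q^\vee$ by $e^{2\pi i(\rk,\nu)}$.

\begin{theorem}\label{jordan}
The semisimple part of $\theta^\vee$ is $G^\vee$-conjugate to $\sigma\exp(2\pi i\rk)$. In particular, an inner involution $\theta$ gives a unipotent $\theta^\vee$ if and only if $\rk\in P$.
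\end{theorem}
{\bf Proof:} Apply Theorem \ref{trace} to $V=V^\vee(\lambda)$ with $\lambda\in Q^\vee$ and $\sigma\lambda=\lambda$. By Lemma \ref{trivial} the left hand side is $\Tr_V(\theta^\vee)$. Only $\sigma$-fixed weights $\ell\nu$ with $\nu\in Q^\vee$ contribute to the right hand side. The element $t$ acts trivially on them, by (\ref{even}) and $\alpha_i(t)=\pm1$. Moreover $2(\rk,\nu)\in\Z$, because $2\rk$ is the restriction to $T^\sigma$ of a sum of roots of $\gfrak$. Hence
\begin{align*}
 \zeta^{2(\rk,\ell\nu)}=(-1)^{2(\rk,\nu)}=e^{2\pi i(\rk,\nu)} .
\end{align*}
So $\theta^\vee$ and $\sigma\exp(2\pi i\rk)$ have the same trace in all these modules. By the Peter--Weyl theorem, these traces span the conjugation invariant functions on $G^\vee_{\rm ad}\sigma$. Invariant functions depend only on the semisimple part and separate semisimple classes \cite{Sp}. The element $\sigma\exp(2\pi i\rk)$ has finite order and is therefore semisimple. $\blacksquare$

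\subsection{The list of dual pairs}
Let $\lfrak\subseteq\gfrak^\vee$ be the fixed subalgebra of the semisimple part of $\theta^\vee$, and let $\exp(\mathrm{ad}\,e)$, $e\in\lfrak$, be the unipotent part. Theorem \ref{jordan} determines $\lfrak$. By Theorem \ref{image} the orbit of $e$ in $\lfrak$ has dimension $\dim\lfrak-\dim\kfrak$.

For the exceptional types and for $AI$ and $AII$ this dimension determines the orbit. For the classical inner types we use in addition that the class of $\theta^\vee$ is spherical, and that its open Borel orbit lies in the Bruhat cell of $w_Xw_0$. Both facts were shown in the proof of Theorem \ref{image}. The class can then be read off from the lists in \cite{CCC}. The result is Table \ref{table}, in which parts equal to $1$ are omitted from partitions. For the outer pairs of type $D$ we record only the dimension of the orbit.

\begin{table}[!htb]
\begin{center}
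\small
\begin{tabular}{l|l|l|l}
 type & $\kfrak$ & $\lfrak$ & orbit of $e$\\ \hline
 $AI$ & $\sof_{2n+1}$ & $\spf_{2n}$ & $0$\\
 $AI$ & $\sof_{2n}$ & $\spf_{2n}$ & minimal\\
 $AII$ & $\spf_{2n}$ & $\spf_{2n}$ & $0$\\
 $AIII$, $AIV$ & $\mathfrak s(\glf_a\oplus\glf_b)$, $a+b$ odd & $\kfrak$ & $0$\\
 $AIII$, $AIV$ & $\mathfrak s(\glf_a\oplus\glf_b)$, $a+b$ even, $a\le b$ & $\slf_{a+b}$ & $(2^a)$\\
 $BI$, $BII$ & $\sof_{2a}\oplus\sof_{2b+1}$ & $\spf_{2a}\oplus\spf_{2b}$ & minimal in $\spf_{2a}$\\
 $CI$ & $\glf_n$, $n$ odd & $\sof_{2n+1}$ & $(3,2^{n-1})$\\
 $CI$ & $\glf_n$, $n$ even & $\sof_{2n}$ & $(2^n)$\\
 $CII$ & $\spf_{2a}\oplus\spf_{2b}$, $a\le b$ & $\sof_{2a+2b+1}$ & $(2^{2a})$\\
 $DI$ & $\sof_{2a}\oplus\sof_{2b}$, $a\le b$ & $\sof_{2a+2b}$ & $(3,2^{2a-2})$\\
 $DI$, $DII$ & $\sof_{2a+1}\oplus\sof_{2b+1}$ & $\sof_{2a+2b+1}$ & dimension $4ab$\\
 $DIII$ & $\glf_n$ & $\sof_{2n}$ & $(2^{2\lfloor n/2\rfloor})$\\
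 $EI$ & $C_4$ & $F_4$ & $A_1$\\
 $EII$ & $A_5A_1$ & $E_6$ & $3A_1$\\
 $EIII$ & $D_5\oplus\C$ & $E_6$ & $2A_1$\\
 $EIV$ & $F_4$ & $F_4$ & $0$\\
 $EV$ & $A_7$ & $E_7$ & $4A_1$\\
 $EVI$ & $D_6A_1$ & $E_7$ & $(3A_1)'$\\
 $EVII$ & $E_6\oplus\C$ & $E_7$ & $(3A_1)''$\\
 $EVIII$ & $D_8$ & $E_8$ & $4A_1$\\
 $EIX$ & $E_7A_1$ & $E_8$ & $3A_1$\\
 $FI$ & $C_3A_1$ & $B_4$ & minimal\\
 $FII$ & $B_4$ & $F_4$ & $A_1$\\
 $G$ & $A_1A_1$ & $G_2$ & $\tilde A_1$
\end{tabular}
\end{center}
\caption{The Jordan decomposition of $\theta^\vee$}\label{table}
\end{table}

\medskip
\noindent{\bf Remark:} In the exceptional cases with $\lfrak=\gfrak^\vee$, the orbit of $e$ is the dual, in the sense of E.~Sommers \cite{So}, of the regular nilpotent orbit of the pseudo-Levi subalgebra $\kfrak$. Indeed, both orbits have dimension $\dim G/H$, and there is only one such orbit.

\section{The ring of invariants}\label{invariants}
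As in \cite{SZ}, the quantum symmetric space at $\zeta$ is the algebra of invariants
\begin{align*}
 \cS=\{a\in R_\zeta[G]\,|\,a(bu)=\epsilon(b)a(u)\ \mbox{ for all }b\in\cB_\zeta,\ u\in U_\zeta\}.
\end{align*}
It is a $U_\zeta$-module algebra under right translation. By Lemma \ref{group} its Frobenius part is
\begin{align*}
 \cS^\vee=\cS\cap\C[G^\vee]=\C[H^\vee\backslash G^\vee].
\end{align*}
We compare $\cS$ and $\cS^\vee$ by means of the filtration by highest weights \cite{Gr} and the string degeneration \cite{Ca}.

\subsection{The graded algebra}
Realize $\nabla(\lambda)$ as the space of $a\in R_\zeta[G]$ with $a(1_\lambda u)=a(u)$ and $a(F_i^{(n)}u)=0$ for all $u$, $i$, and $n>0$. Consider the graded algebras
\begin{align*}
 R=\bigoplus_{\lambda\in\Lambda\cap P^+}\nabla(\lambda)\ \supseteq\ R^\vee=\bigoplus_{\Theta\lambda=-\lambda}V^\vee(\lambda),
\end{align*}
where $V^\vee(\lambda)$ is the socle of $\nabla(\ell\lambda)$. The algebra $R^\vee$ is commutative and finitely generated.

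\begin{lemma}\label{strings}
$R$ is a finitely generated left $R^\vee$-module.
\end{lemma}
{\bf Proof:} Fix a reduced word $(i_1,\dots,i_m)$ for $w_0$. For a nonzero weight vector $x\in\nabla(\lambda)$ let $n_1$ be maximal with $E_{i_1}^{(n_1)}x\ne0$. Then let $n_2$ be maximal with $E_{i_2}^{(n_2)}E_{i_1}^{(n_1)}x\neq0$, and so on. Put $s(x)=(\lambda;n_1,\dots,n_m)$.

The maximal divided power of $E_i$ maps a dual canonical basis vector to a dual canonical basis vector \cite[Lemma 5.1.1]{Ka93}, and this survives specialization. Hence $s(x)$ is the lexicographically largest string of a basis vector occurring in $x$, and the procedure ends at a highest weight vector. The coproduct formula for divided powers now gives $s(xy)=s(x)+s(y)$. The values of $s$ form a monoid $\Gamma$. It is the set of lattice points in a rational polyhedral cone \cite{Li}, so it is finitely generated.

The values on $R^\vee$ form a submonoid $\Gamma^\vee$. It consists of the elements $(\ell\lambda;\ell_{i_1}n_1,\dots,\ell_{i_m}n_m)$, where $\Theta\lambda=-\lambda$ and $(n_1,\dots,n_m)$ is a string for $V^\vee(\lambda)$. By \cite[Theorem 5.1]{Ka96}, if $(n_k)$ is a string for $V(\lambda)$, then $(d_{i_k}n_k)$ is a string for $V^\vee(\lambda)$. Therefore $\ell\,\Gamma\subseteq\Gamma^\vee$, and $\Gamma$ is a finite union of translates $\Gamma^\vee+s(x_j)$. Distinct basis vectors have distinct strings, so induction on the lexicographic order shows that the $x_j$ generate $R$. $\blacksquare$

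\subsection{Finiteness and flatness}
\begin{theorem}\label{finite}
i) $\cS$ is a finitely generated left module over $\C[H^\vee\backslash G^\vee]$.

ii) If $\theta^\vee$ is not semisimple, then $R_\zeta[G]$ is not faithfully flat as a left $\cS$-module.
\end{theorem}
{\bf Proof:} i) Let $x\in\cS$ be a nonzero highest weight vector of weight $\lambda$. Evaluation at $1$ is a $\cB_\zeta$-invariant functional on $\cS$, and it does not vanish on the submodule generated by $x$. By (\ref{cyclic}) it follows that $x(1)\ne0$ and $\lambda\in\Lambda$.

Choose a total order on $P$ which is compatible with addition and refines the height. Filter $\cS$ by the largest weight $\lambda$ of the submodule generated by an element $a$. Then $\bar a(u)=a(1_\lambda u)$ defines an element of $\nabla(\lambda)$. It is nonzero and $\lambda\in\Lambda$, by the previous paragraph applied to the vectors $1_\lambda ua$. The coproduct of the idempotents shows that $a\mapsto\bar a$ embeds the algebra $\gr\,\cS$ into $R$. By Theorem \ref{image} iii) it maps $\gr\,\cS^\vee$ onto $R^\vee$. As $R^\vee$ is noetherian, Lemma \ref{strings} implies that $\gr\,\cS$ is finitely generated over $\gr\,\cS^\vee$. The order is well founded on $P^+$, so i) follows. We also see that $\cS^\vee$ is a finitely generated algebra.

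ii) The element $e\neq0$ is nilpotent and central in the Lie algebra of $H^\vee$. So $H^\vee$ is not reductive. Consider the equivariant map $G^\vee\to\mathrm{Spec}\,\cS^\vee$. The functions on the conjugacy class of $\theta^\vee$ belong to $\cS^\vee$, so the stabilizer of the image of $1$ has identity component $H^\vee$. By Matsushima's criterion its orbit is not affine, and the map is not surjective. Hence there is a maximal ideal $\mathfrak m\subseteq\cS^\vee$ with $\mathfrak m\,\C[G^\vee]=\C[G^\vee]$. By i) and Nakayama's lemma the right $\cS$-module $\cS/\mathfrak m\cS$ is nonzero. However,
\begin{align*}
 (\cS/\mathfrak m\cS)\ot_\cS R_\zeta[G]=R_\zeta[G]/\mathfrak mR_\zeta[G]=0.\qquad\blacksquare
\end{align*}

\noindent{\bf Remark:} By Table \ref{table}, part ii) applies to all symmetric pairs except $AII$, $DII$, $EIV$, and the pairs for $\slf_{2n+1}$. The smallest example is $(\slf_2,\sof_2)$. There $\rk=0$, the group $H^\vee\subseteq SL_2$ is unipotent, and $\cS$ is a Podle\'s sphere whose Frobenius part is a polynomial ring in two variables.

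\end{document}
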